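# Edge Clique Cover and Partition on Cographs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of a graph can be covered by cliques that may overlap, or partitioned into cliques that share no edge. Minimizing the number of cliques is NP-hard in both versions. On cographs, the graphs built from single vertices by disjoint unions and joins, the complexity has been unknown. In 2012, Chang, Kloks, and Liu conjectured that Edge Clique Cover is NP-complete on this class.

We prove their conjecture. The problem is hard already on $(P_4,2K_2)$-free graphs, and even when the question is whether a natural, polynomial-time computable lower bound is attained. We also prove that Edge Clique Partition is NP-complete on the same class. Both reductions force a solution to contain a finite net of small deficiency, whose missing parallel classes serve as the bins of a packing instance.

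Finally, we classify Edge Clique Cover on $H$-free graphs for all but two graphs $H$. The two exceptions are equivalent to the problem on complete multipartite graphs, which remains open.

## 1 Introduction

Describing a graph by a short list of its cliques is a classical task in graph theory and optimization. Edge Clique Cover (ECC) asks for few cliques that together contain every edge. Edge Clique Partition (ECP) adds the requirement that no edge is used twice. Both problems are NP-complete, and a long line of work studies them on restricted graph classes (see Section 1.2).

Cographs are a conspicuous gap in this work. They are the graphs of clique-width at most two, and many hard problems yield on them to a recursion over unions and joins. For ECC, no such recursion is known. Chang, Kloks, and Liu [3, 4] conjectured in 2012 that the problem is NP-complete on cographs. The conjecture is restated by Liu, Kloks, and Poon [16] and by Le and Peng [15].

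Some evidence comes from design theory. On complete multipartite graphs with equal parts, ECC already expresses the existence of mutually orthogonal Latin squares [21]. This does not give a reduction, because these graphs are described by just two numbers. A reduction must encode an arbitrary instance using only unions and joins, and its analysis has to avoid the unsolved existence questions for designs. We give such reductions for both of the following problems.

> **Edge Clique Cover (ECC)**
> *Input:* A graph $G$ and an integer $\ell$.
> *Task:* Decide whether some $\ell$ or fewer cliques contain every edge of $G$ at least once.

> **Edge Clique Partition (ECP)**
> *Input:* A graph $G$ and an integer $\ell$.
> *Task:* Decide whether some $\ell$ or fewer cliques contain every edge of $G$ exactly once.

### 1.1 Our Results

Let $\alpha'(G)$ be the maximum number of edges of $G$ no two of which lie in a common clique. Every cover needs at least $\alpha'(G)$ cliques, and on cographs this bound is computable in polynomial time [4]. Our main theorem proves the conjecture, and shows that it is hard even to tell whether the bound is attained.

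**Theorem 1.** *ECC is NP-complete on cographs. It remains so for instances $(G,\ell)$ where $G$ is $(P_4,2K_2)$-free and $\ell=\alpha'(G)$.*

In contrast, ECC is polynomial on $(P_4,C_4)$-free graphs, which are chordal [18], and on $(2K_2,C_4)$-free graphs [15].

The reduction is from bin packing with $s$ bins. We force part of every small cover to form a net of order $q$, which has $s$ fewer parallel classes than an affine plane. By a result of Bruck [2], such a net has at most $s$ further parallel classes, whether or not it comes from a known plane. The gadget of each item must choose one of them. Items making the same choice compete for the remaining cliques, and this limits their total weight.

A different gadget and a different counting argument handle partitions.

**Theorem 2.** *ECP is NP-complete on cographs, and even on $(P_4,2K_2)$-free graphs.*

Consequently, both problems are NP-complete on permutation graphs, on distance-hereditary graphs, and on graphs of clique-width two. To our knowledge, neither was known to be hard on any class of bounded clique-width.

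Together with standard reductions, Theorem 1 gives the following classification. The *diamond* is $K_4$ minus an edge, and the *paw* is a triangle with a pendant vertex.

**Theorem 3.** *For a fixed graph $H$, ECC on $H$-free graphs is*

- *solvable in polynomial time if $H$ is an induced subgraph of the diamond,*
- *polynomial-time Turing equivalent to ECC on complete multipartite graphs if $H$ is $K_2+K_1$ or the paw,*
- *NP-complete otherwise.*

We do not determine the complexity of the middle case. We discuss it at the end of Section 5.

### 1.2 Related Work

The NP-completeness of ECC is due to Orlin [20] and to Kou, Stockmeyer, and Wong [12]. The problem stays hard for maximum degree six [10] and on co-bipartite graphs [15, 20], while chordal graphs admit a polynomial algorithm [18]. ECP is hard on chordal graphs [17] and even on split graphs [23].

On cographs, Gregory and Pullman [7] determined the cover number of the complement of a perfect matching. Chang, Kloks, and Liu [3, 4] showed that the edge-clique graphs of these graphs have unbounded rank-width. This ruled out one route to an algorithm and led to their conjecture.

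Bin packing is an established source of hardness on cographs. It is used, for example, by Bodlaender and Jansen [1] for partitions into bounded independent sets, and by Lafond, López Sánchez, and Luo [14] for Cluster Editing. In those problems a solution is a partition of the vertices, whose classes provide the bins. Here the bins have to be created inside a family of overlapping cliques.

We borrow three tools from design theory: the correspondence between tight covers and orthogonal Latin squares (see Park, Kim, and Sano [21]), Bruck's lemma on transversals [2], and the variance method for counting blocks (see Stinson [22]).

### 1.3 Organization of the Paper

Section 2 fixes notation and proves the facts about nets shared by both reductions. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. Section 5 contains the proof of Theorem 3.

## 2 Definitions and Preliminaries

**Graphs.** All graphs are finite and simple. We write $G+H$ for the disjoint union of $G$ and $H$. The *join* $G\vee H$ is obtained from $G+H$ by adding all edges between the two graphs. A graph is *$H$-free* if it has no induced copy of $H$. Cographs are exactly the $P_4$-free graphs. The complete $k$-partite graph with parts of size $q$ is denoted by $K_{k\times q}$.

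The minimum sizes of an edge clique cover and an edge clique partition are denoted by $\operatorname{ecc}(G)$ and $\operatorname{ecp}(G)$. Both are at most $|E(G)|$, so both problems belong to NP.

**Bin Packing.** We write $[m]=\{1,\dots,m\}$. An instance of Exact Bin Packing consists of positive integers $a_1,\dots,a_m,s,B$, given in unary, with $\sum_i a_i=sB$. The question is whether the set $[m]$ of *items* can be partitioned into $s$ *bins*, each of total size $B$. This problem contains the strongly NP-complete problem 3-Partition [6] and is therefore NP-complete. We may assume that $2\le s\le m$.

**Nets.** Let $q\ge2$, $s\ge0$ and $k=q+1-s\ge2$. A *net of order $q$ and deficiency $s$* is a set of $q^2$ *points* together with $k$ partitions of this set, called *parallel classes*. Each class consists of $q$ *lines* of size $q$, and lines from different classes share exactly one point. For a prime power $q$, the affine plane $\mathrm{AG}(2,q)$ over $\mathbb F_q$ is a net of deficiency zero.

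Two distinct points are *joined* if they lie on a common line, and *unjoined* otherwise. A *transversal* is a set of points that meets every line exactly once. Thus it consists of $q$ pairwise unjoined points. A *resolution* is a partition of the points into transversals. We use two immediate counts.

- **(N1)** Each point is unjoined with exactly $q^2-1-k(q-1)=s(q-1)$ points.
- **(N2)** A point outside a transversal $T$ is unjoined with exactly $q-k=s-1$ points of $T$. Indeed, its $k$ lines meet $T$ in distinct points.

All graphs in our two main reductions have the following form.

**Observation 1.** *Let $G$ be a join of graphs, each of which is a complete multipartite graph plus a possibly empty set of isolated vertices. Then $G$ is $(P_4,2K_2)$-free.*

*Proof.* The complements of $P_4$ and $2K_2$ are connected, so an induced copy of either graph lies in one factor of the join. The copy has no isolated vertex, so it lies in a complete multipartite graph. This is impossible, since it contains an induced $K_2+K_1$. ∎

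The next result is due to Bruck. We include the short counting proof.

**Proposition 1** (Bruck [2]). *In a net of order $q$ and deficiency $s\ge 1$ with $q>(s-1)^2$, two distinct transversals share at most one point.*

*Proof.* Let $T\ne T'$ be transversals. Applying (N2) to a point of $T'\setminus T$ gives $|T\cap T'|\le s-1$. Suppose that $T\cap T'$ contains two points $X$ and $Y$. These are unjoined. Each is joined with $k(q-1)$ points, and exactly $k(k-1)$ points are joined with both, one for each ordered pair of distinct parallel classes. Hence the number of points unjoined with both $X$ and $Y$ is
$$q^2-2-2k(q-1)+k(k-1)=(s-1)^2+q-s-1 .$$
All points of $(T\cup T')\setminus\{X,Y\}$ are of this kind, and there are at least $2q-s-1$ of them. So $q\le(s-1)^2$, a contradiction. ∎

**Lemma 1.** *In a net of order $q$ and deficiency $s\ge1$ with $q>(s-1)^2$, the following hold.*

1. *Every point lies on at most $s$ transversals. In particular, there are at most $sq$ transversals.*
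2. *Two resolutions with a common member are equal, and there are at most $s$ resolutions.*
3. *If there are $sq$ transversals, then each transversal, together with all transversals disjoint from it, forms a resolution.*

*Proof.* By Proposition 1, the transversals through a point $X$ split off disjoint sets of $q-1$ points unjoined with $X$. Now (N1) gives the first statement.

Let resolutions $\mathcal R$ and $\mathcal R'$ share a transversal $T$, and suppose that $T'\in\mathcal R'\setminus\mathcal R$. The $q$ points of $T'$ lie in distinct members of $\mathcal R$, so $T'$ meets every member, including $T$. But distinct members of $\mathcal R'$ are disjoint. Thus $\mathcal R'=\mathcal R$. Distinct resolutions therefore have distinct members through any fixed point, which bounds their number by $s$.

Finally, suppose that there are $sq$ transversals. Then every point lies on exactly $s$ of them, and by (N1) every unjoined pair lies on exactly one. Take a transversal $T$ and a point $X\notin T$. By (N2) and Proposition 1, exactly $s-1$ transversals through $X$ meet $T$. So exactly one transversal through $X$ is disjoint from $T$, which proves the third statement. ∎

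Nets arise from covers that spend as few cliques as possible on a complete multipartite subgraph.

**Lemma 2.** *Let $A\subseteq V(G)$ induce $K_{k\times q}$, where $q\geq 2$ and $k=q+1-s\ge2$. Let $\mathcal C$ be an edge clique cover of $G$, and let $\mathcal C_A$ be the set of its members that meet $A$. For a vertex $v$, put $T_v=\{C\in\mathcal C_A: v\in C\}$.*

*Then $|\mathcal C_A|\ge q^2$. If $|\mathcal C_A|=q^2$, then the sets $T_a$ for $a\in A$ are the lines of a net of order $q$ and deficiency $s$ on the point set $\mathcal C_A$, and the following hold.*

1. *If $D$ is an independent set of $q$ vertices, each adjacent to all of $A$, then $\{T_v: v\in D\}$ is a resolution.*
2. *If $\mathcal C$ is an edge clique partition, then $T_v$ is a transversal for every $v$ adjacent to all of $A$. Distinct such vertices give distinct transversals.*

*Proof.* The $q^2$ edges between two parts of $A$ need distinct cliques, so $|\mathcal C_A|\ge q^2$. In the case of equality, each member of $\mathcal C_A$ contains exactly one of these edges, and each such edge is covered exactly once. As this holds for every two parts, we obtain a net with one parallel class per part.

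If $v$ is adjacent to all of $A$, then $T_v$ meets every line. In the first statement the $q$ sets $T_v$ are pairwise disjoint and each line has $q$ points. Hence each $T_v$ meets each line exactly once, and together they contain all points.

In the second statement each edge $va$ with $a\in A$ is covered exactly once, so $T_v$ is a transversal. If $T_v=T_{v'}$ for $v\ne v'$, then the edge $vv'$ is covered $q\ge2$ times, a contradiction. ∎

## 3 Clique Cover on Cographs

This section proves Theorem 1. We begin with the lemma that gives each bin its capacity. It is a robust form of the classical pair-counting bound on the number of mutually orthogonal Latin squares.

**Lemma 3.** *Let $e\ge1$ and $q\ge\Delta:=2(e+2)^2$ be integers. Let a set $\Omega$ be partitioned into $h=q+e$ groups of size $q$. Call a subset of $\Omega$ a block if it has exactly one element in each group. Suppose that there are $W$ families, each consisting of $q-1$ pairwise disjoint blocks, such that any two blocks from different families intersect. Then $W<q+\Delta$.*

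*Proof.* Suppose not. After discarding families we may assume that $W=q+\Delta\le2q$.

Fix a block $Z$ of one family, and let $Z_1,\dots,Z_{q-1}$ be the blocks of another. The numbers $|Z\cap Z_j|$ are positive and sum to at most $h$, so $\sum_j(|Z\cap Z_j|-1)\le e+1$. The function $x\mapsto\binom{x+1}2$ is increasing and superadditive on the nonnegative integers. Therefore
$$\sum_{j}\binom{|Z\cap Z_j|}{2}\le\binom{e+2}{2}.$$

There are $\binom h2q^2$ pairs of elements from different groups, and each block contains $\binom h2$ of them. Blocks of the same family share no pair. Truncating inclusion–exclusion after the second term gives
$$\binom h2q^2\ \ge\ W(q-1)\binom h2-\binom W2(q-1)\binom{e+2}2 .$$
Since $W\le2q$ and $h\ge q+1$, we have $\binom W2<4\binom h2$. Dividing by $(q-1)\binom h2$ yields
$$W<\frac{q^2}{q-1}+4\binom{e+2}{2}\le q+2+2(e+2)(e+1)\le q+\Delta,$$
a contradiction. ∎

We now restate and prove the main theorem.

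**Theorem 1.** *ECC is NP-complete on cographs. It remains so for instances $(G,\ell)$ where $G$ is $(P_4,2K_2)$-free and $\ell=\alpha'(G)$.*

*Proof.* Let $(a_1,\dots,a_m,s,B)$ be an instance of Exact Bin Packing. Put $\Delta=2(m+3)^2$, and let $q$ be the least prime with $q\ge B(B+m+\Delta)+m$. By Bertrand's postulate, $q$ is polynomially bounded.

Put $\kappa=\lfloor(q-m)/B\rfloor$. Then $\kappa\ge B+m+\Delta$ and $\kappa B>q-m-B$, so
$$\kappa B\le q-m\qquad\text{and}\qquad \kappa(B+1)>q+\Delta. \tag{1}$$
Also $q\ge\Delta>(s-1)^2$ and $k:=q+1-s\ge2$. The graph $G$ is built as follows.

- Take a copy of $K_{k\times q}$ with vertex set $A$ and parts $A_1,\dots,A_k$.
- Take an independent set $U$ of $q+m$ vertices.
- For each item $i$, let $F_i$ be a copy of $K_{\kappa a_i\times(q-1)}$ plus one isolated vertex $z_i$. We call the $\kappa a_i$ parts of this copy the *columns* of $i$.
- Put $F=F_1\vee\dots\vee F_m$ and $G=(K_{k\times q}+U)\vee F$.

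The budget is
$$\ell=q^2+q|U|=q(2q+m).$$
The construction takes polynomial time, and $G$ is $(P_4,2K_2)$-free by Observation 1.

We name the vertices of a column $c$ of item $i$ by $(c,x)$ with $x\in\mathbb F_q\setminus\{0\}$, and we write $(c,0)$ for $z_i$. So $z_i$ has one name for each column of $i$. For every column $c$, the set $D_c=\{(c,x):x\in\mathbb F_q\}$ is an independent set of size $q$.

**Claim 1.** *$\alpha'(G)=\ell$.*

*Proof of Claim 1.* For any column $c$, the sets $A_1\cup U$ and $D_c$ induce a complete bipartite graph with $\ell$ edges. Thus $\alpha'(G)\ge\ell$.

For the upper bound we choose a random clique. Pick a uniform vertex of $A_1\cup U$. If it is in $A_1$, add an independent uniform vertex from each other part of $A$. Then, independently for each item $i$, add $z_i$ with probability $1/q$, and otherwise add an independent uniform vertex from each column of $i$.

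An edge with an end in $A\cup U$ lies in this clique with probability $1/\ell$. An edge between two items does so with probability $1/q^2$, and an edge inside an item with probability $1/(q(q-1))$. All these values are at least $1/\ell$. For edges no two of which share a clique, the corresponding events are disjoint. Hence there are at most $\ell$ such edges. ⌟

**Claim 2.** *If the packing instance has a solution, then $\operatorname{ecc}(G)\le\ell$.*

*Proof of Claim 2.* Fix a solution, and say that a column belongs to the bin of its item. Call a map $\varphi$ from the columns to $\mathbb F_q$ *admissible* if, for each item, it is zero on all of its columns or on none. For an admissible map,
$$K(\varphi)=\{(c,\varphi(c)): c\text{ is a column}\}$$
is a clique of $F$. We use three kinds of cliques.

*Cliques meeting $A$.* Number the parallel classes of $\mathrm{AG}(2,q)$ from $1$ to $q+1=k+s$. Label the lines of each class, and the vertices of each part $A_t$, by the elements of $\mathbb F_q$. For a point $X$, let $\lambda_t(X)$ be the label of the line of class $t$ through $X$.

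For each point $X$, take the vertex labeled $\lambda_t(X)$ from every $A_t$. Add $K(\varphi)$, where $\varphi(c)=\lambda_{k+j}(X)$ for the columns $c$ in bin $j$. This map is constant on each item and hence admissible.

For $t\neq t'$, the pair $(\lambda_t,\lambda_{t'})$ takes every value in $\mathbb F_q^2$. So these $q^2$ cliques cover the edges inside $A$, the edges between $A$ and $F$, and the edges between items in different bins.

*Main cliques.* Each bin has $\kappa B\le q-m$ columns and at most $m$ items. We can therefore choose $\sigma_c\in\mathbb F_q$ for each column $c$ and $\tau_i\in\mathbb F_q$ for each item $i$, so that all elements chosen within one bin are distinct.

Write $U=\{u_y:y\in\mathbb F_q\}\cup\{u'_j:j\in[m]\}$. For $y,r\in\mathbb F_q$ and a column $c$ of item $i$, define
$$\varphi_{y,r}(c)=\begin{cases}0&\text{if } r=\tau_iy,\\ (\tau_i-\sigma_c)y&\text{if } r=\sigma_cy\ne\tau_iy,\\ r-\sigma_cy&\text{otherwise.}\end{cases}$$
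For fixed $y$ and $c$, this is the bijection $r\mapsto r-\sigma_cy$ with its values at $\sigma_cy$ and $\tau_iy$ exchanged. It vanishes exactly at $r=\tau_iy$, so $\varphi_{y,r}$ is admissible. We take the $q^2$ cliques $\{u_y\}\cup K(\varphi_{y,r})$. They cover all edges at the vertices $u_y$.

*Repair cliques.* For an item $j$ and $y\in\mathbb F_q$, define
$$\psi_{j,y}(c)=\begin{cases}(\tau_j-\sigma_c)y&\text{if } c \text{ is in the bin of } j,\\ y&\text{otherwise.}\end{cases}$$
For fixed $j$ and $c$, this is a bijection in $y$ that vanishes exactly at $y=0$. So $\psi_{j,y}$ is admissible. We take the $mq$ cliques $\{u'_j\}\cup K(\psi_{j,y})$. They cover all edges at the vertices $u'_j$.

We have used $\ell$ cliques. Every edge not yet accounted for joins vertices $(c,x)$ and $(c',x')$, where $c\ne c'$ are columns in the same bin. Let $i$ and $i'$ be their items.

Suppose first that one of the labels is zero, say $x=0$. Then $i\ne i'$, since $z_i$ is isolated in $F_i$. Put $y=x'/(\tau_i-\sigma_{c'})$ and $r=\tau_iy$, so that $\varphi_{y,r}(c)=0$. If $y=0$, then $\varphi_{y,r}(c')=0=x'$. If $y\ne0$, then $r\notin\{\tau_{i'}y,\sigma_{c'}y\}$, and so $\varphi_{y,r}(c')=r-\sigma_{c'}y=x'$. Either way a main clique covers the edge.

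Now suppose that $x,x'\ne0$. Since $\sigma_c\ne\sigma_{c'}$, there are $y,r\in\mathbb F_q$ with
$$r-\sigma_cy=x\qquad\text{and}\qquad r-\sigma_{c'}y=x'.$$
In particular, $r\notin\{\sigma_cy,\sigma_{c'}y\}$. If also $r\notin\{\tau_iy,\tau_{i'}y\}$, then $\varphi_{y,r}$ maps $c$ to $x$ and $c'$ to $x'$. Otherwise $r=\tau_jy$ for some $j\in\{i,i'\}$, and then $\psi_{j,y}$ maps $c$ to $x$ and $c'$ to $x'$. The edge is covered in both cases. ⌟

**Claim 3.** *If $\operatorname{ecc}(G)\le\ell$, then the packing instance has a solution.*

*Proof of Claim 3.* Let $\mathcal C$ be a cover with at most $\ell$ cliques. For $u\in U$, let $\mathcal C_u$ be the set of its members containing $u$. We have $|\mathcal C_u|\ge q$, because $u$ is adjacent to every vertex of an independent set $D_c$. By Lemma 2, $|\mathcal C_A|\ge q^2$.

The sets $\mathcal C_A$ and $\mathcal C_u$, $u\in U$, are pairwise disjoint. The value of $\ell$ now forces $|\mathcal C_A|=q^2$ and $|\mathcal C_u|=q$, and these sets partition $\mathcal C$. It follows that for every $u\in U$ and every column $c$, the $q$ cliques of $\mathcal C_u$ contain the $q$ vertices of $D_c$, one each.

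By Lemma 2, $\mathcal C_A$ carries a net of order $q$ and deficiency $s$. Moreover, $\{T_v:v\in D_c\}$ is a resolution for every column $c$. The resolutions given by the columns of item $i$ all contain $T_{z_i}$. By Lemma 1 they are equal to a single resolution $\mathcal R_i$.

The net has at most $s$ resolutions. Grouping the items according to $\mathcal R_i$ thus gives at most $s$ sets. We show that each has total size at most $B$. Since $\sum_i a_i=sB$, these sets then form a solution.

Let $I$ be one of the sets, and let $\mathcal R$ be its resolution. Define
$$\Omega=\mathcal R\cup\bigcup_{u\in U}\mathcal C_u,$$
with groups $\mathcal R$ and $\mathcal C_u$ for $u\in U$. These are $q+m+1$ groups of size $q$. For a column $c$ of an item in $I$ and a vertex $v=(c,x)$ with $x\ne0$, put
$$Z_v=\{T_v\}\cup\{C\in\mathcal C\setminus\mathcal C_A: v\in C\}.$$
This set is a block of $\Omega$. The $q-1$ blocks from one column are pairwise disjoint.

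Now take such vertices $v$ and $v'$ from different columns. They are adjacent, so some $C\in\mathcal C$ contains both. If $C\notin\mathcal C_A$, then $C\in Z_v\cap Z_{v'}$. If $C\in\mathcal C_A$, then the transversals $T_v,T_{v'}\in\mathcal R$ share the point $C$ and hence are equal. In both cases $Z_v$ and $Z_{v'}$ intersect.

We apply Lemma 3 with $e=m+1$ and one family per column. Together with (1), it gives
$$\kappa\sum_{i\in I}a_i<q+\Delta<\kappa(B+1).$$
So $\sum_{i\in I}a_i\le B$, as required. ⌟

Claims 2 and 3 show that the reduction is correct, and Claim 1 gives $\ell=\alpha'(G)$. ∎

## 4 Clique Partition on Cographs

The gadgets of Section 3 cover many edges repeatedly, so they cannot be used for ECP. We keep the net, but now each vertex of an item occupies a transversal of its own. A bin is full when all $q$ transversals of a resolution are taken.

The edges inside a bin are partitioned by a second, smaller affine plane. The following lemma supplies compatible orders for the two planes.

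**Lemma 4.** *Given an integer $M\ge2$ in unary, one can find in polynomial time primes $r<g=O(M^4)$ such that $d=g-r$ satisfies $d\ge M$ and $r-d\ge M(d^2+1)$.*

*Proof.* Let $R=\gamma M^4$ for a sufficiently large absolute constant $\gamma$. By Chebyshev's estimates, the interval $[R,2R]$ contains $\Omega(R/\log R)$ primes. List them in increasing order and keep every $M$-th one.

Some two consecutive kept primes $r<g$ satisfy $M\le d=O(M\log R)$. Then $d+M(d^2+1)=O(M^3\log^2R)$, with an implied constant independent of $\gamma$. For large $\gamma$, this is at most $R\le r$. The primes are found by exhaustive search. ∎

**Theorem 2.** *ECP is NP-complete on cographs, and even on $(P_4,2K_2)$-free graphs.*

*Proof.* Let $(a_1,\dots,a_m,s,B)$ be an instance of Exact Bin Packing. Apply Lemma 4 with $M=m+2B$, and put
$$q=r^2,\qquad t=r-d,\qquad b=d^2,\qquad k=q+1-s.$$
Since $g=r+d$, we have
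$$q=tg+b,\qquad g>t\ge s(b+1),\qquad b>2B,\qquad g-t\ge m+1. \tag{2}$$
In particular, $q>(s-1)^2$ and $k\ge2$. The graph $G$ is built as follows.

- Take a copy of $K_{k\times q}$ with vertex set $A$.
- Take an independent set $U$ of $g$ vertices.
- Let $F$ be the complete multipartite graph with $st$ *large* parts of size $g$, with $s$ *filler* parts of size $b-B$, and with one *item* part of size $a_i$ for each $i\in[m]$.
- Put $G=(K_{k\times q}+U)\vee F$.

The budget is $\ell=q^2+sg^2$. The construction takes polynomial time, and $G$ is $(P_4,2K_2)$-free by Observation 1.

The filler and item parts have $sb<g$ vertices in total. Hence $F$ has $stg+sb=sq$ vertices, and each of its parts has size at most $g$.

**Claim 4.** *If the packing instance has a solution, then $\operatorname{ecp}(G)\le\ell$.*

*Proof of Claim 4.* Split $V(F)$ into sets $V_1,\dots,V_s$. The set $V_j$ consists of $t$ large parts, one filler part, and the item parts of bin $j$. Then $|V_j|=tg+b=q$.

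Assign the $k+s$ parallel classes of $\mathrm{AG}(2,q)$ to the $k$ parts of $A$ and to the sets $V_1,\dots,V_s$. Identify the vertices of each of these sets with the lines of its class. For each point, the lines through it form a clique of $G$. These $q^2$ cliques partition the edges inside $A$, between $A$ and $F$, and between different sets $V_j$.

Next fix $j$. The graph $G[U\cup V_j]$ is complete multipartite. By (2), it has at most $t+m+2\le g+1$ parts, each of size at most $g$. Assign a different parallel class of $\mathrm{AG}(2,g)$ to each part, and map its vertices to distinct lines of that class. The $g^2$ points give cliques that partition the edges of $G[U\cup V_j]$.

Since $U$ is independent, the graphs $G[U\cup V_j]$ are pairwise edge-disjoint. We obtain a partition of $E(G)$ into $q^2+sg^2$ cliques. ⌟

For the converse, the budget alone does not force a net as directly as in Section 3. We show by the variance method [22] that no extra clique can be spent on $A$.

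**Claim 5.** *In every edge clique partition $\mathcal C$ of $G$ with at most $\ell$ cliques, $|\mathcal C_A|=q^2$.*

*Proof of Claim 5.* Write $|\mathcal C_A|=q^2+\delta$, where $\delta\ge0$ by Lemma 2. Let $\mathcal C_U$ consist of the cliques of $\mathcal C$ that meet $U$. It is disjoint from $\mathcal C_A$, so $|\mathcal C_U|\le sg^2-\delta$.

Put $f(C)=|C\cap V(F)|$. Each vertex of $F$ is adjacent to $q$ independent vertices of $A$ and to the $g$ independent vertices of $U$. Therefore
$$\sum_{C\in\mathcal C_A}f(C)\ge sq^2\qquad\text{and}\qquad\sum_{C\in\mathcal C_U}f(C)\ge sqg.$$

For integers $f$ and $j$ we have $(f-j)(f-j-1)\ge0$, that is, $\binom f2\ge jf-\binom{j+1}2$. We use this with $j=s$ on $\mathcal C_A$ and with $j=t$ on $\mathcal C_U$. No edge of $F$ is covered twice, so
$$2|E(F)|\ \ge\ 2s^2q^2-s(s+1)(q^2+\delta)+2stqg-t(t+1)(sg^2-\delta).$$
On the other hand, $F$ has $sq$ vertices and $st$ parts of size $g$, so
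$$2|E(F)|\le s^2q^2-stg^2 .$$
Combining the two bounds gives
$$\delta\bigl(t(t+1)-s(s+1)\bigr)\ \le\ sq^2-2stqg+st^2g^2=s(q-tg)^2=sb^2.$$
By (2), $t(t+1)-s(s+1)>t^2-s^2\ge s^2(b^2+2b)>sb^2$. Hence $\delta<1$, and so $\delta=0$. ⌟

**Claim 6.** *If $\operatorname{ecp}(G)\le\ell$, then the packing instance has a solution.*

*Proof of Claim 6.* Take a partition with at most $\ell$ cliques. By Claim 5 and Lemma 2, $\mathcal C_A$ carries a net of order $q$ and deficiency $s$, and the sets $T_v$ for $v\in V(F)$ are $sq$ distinct transversals.

By Lemma 1, these are all the transversals, and they split into $s$ resolutions in such a way that disjoint transversals belong to the same resolution. Vertices in the same part of $F$ are nonadjacent, so their transversals are disjoint. Thus the parts of $F$ can be grouped into $s$ sets with exactly $q$ vertices each.

Suppose that one of these sets has $t'$ large parts and $b'$ other vertices. Then $t'g+b'=tg+b$, and both $b'$ and $b$ lie between $0$ and $sb<g$. So $b'=b$.

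As $2(b-B)>b$, no set contains two filler parts. Each set therefore contains exactly one, and its item parts have total size $B$. ⌟

Claims 4 and 6 establish the correctness of the reduction. ∎

## 5 Covering $H$-free Graphs

To derive Theorem 3, we combine Theorem 1 with hardness on three further classes. The first is known.

**Proposition 2** (Le and Peng [15]; see also Orlin [20]). *ECC is NP-complete on co-bipartite graphs, and hence on $3K_1$-free graphs.*

The other two follow from short reductions. In the second of them, we use the gadget with an apex and simplicial vertices that appears in Chang, Kloks, and Liu [4] and in Fomin, Golovach, Sagunov, and Simonov [5].

**Lemma 5.** *ECC is NP-complete on $(K_4,K_3+K_1)$-free graphs and on $C_4$-free graphs.*

*Proof.* It is NP-complete to decide whether a cubic graph is 3-edge-colorable [9]. Replace each vertex of such a graph by a copy of $K_{2,3}$, attaching its three edges to the three vertices of degree two. The resulting graph $F$ is cubic and triangle-free.

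This replacement preserves 3-edge-colorability in both directions. In a coloring of $F$, each color appears on exactly two edges of each copy of $K_{2,3}$, and hence on exactly one attached edge. Conversely, three distinct colors on the attached edges extend to the copy by cyclic shifts.

Let $G=F\vee 3K_1$ and $n=|V(F)|$. Each triangle of $G$ consists of an edge of $F$ and one new vertex. Thus $G$ is $K_4$-free, and each triangle has a neighbor of every other vertex, so $G$ is $(K_3+K_1)$-free.

Since $G$ has $9n/2$ edges, $\operatorname{ecc}(G)\le3n/2$ holds exactly when $E(G)$ can be partitioned into triangles. Such a partition is the same as a partition of $E(F)$ into three perfect matchings. This proves the first statement.

For the second statement, Coloring is NP-complete on $2K_2$-free graphs [13]. By complementation, it is NP-hard to compute the least number $\theta(F)$ of cliques covering the vertices of a $C_4$-free graph $F$. Construct $G$ from $F$ by adding a vertex $v$ adjacent to all of $V(F)$. Then, for each $e\in E(F)$, add a vertex $w_e$ adjacent only to the two ends of $e$.

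The vertices $w_e$ are simplicial, and $v$ is universal once they are deleted. So none of the new vertices lies on an induced $C_4$, and $G$ is $C_4$-free.

The new vertices are pairwise nonadjacent. In any cover, each $w_e$ lies in at least one clique, and $v$ lies in at least $\theta(F)$ cliques. Conversely, take the triangles containing the vertices $w_e$, and add $v$ to each clique of an optimal vertex clique cover of $F$. These cliques cover $E(G)$. Hence $\operatorname{ecc}(G)=|E(F)|+\theta(F)$. ∎

**Theorem 3.** *For a fixed graph $H$, ECC on $H$-free graphs is*

- *solvable in polynomial time if $H$ is an induced subgraph of the diamond,*
- *polynomial-time Turing equivalent to ECC on complete multipartite graphs if $H$ is $K_2+K_1$ or the paw,*
- *NP-complete otherwise.*

*Proof.* In a diamond-free graph, each edge lies in a unique maximal clique, namely its ends together with their common neighbors. These cliques form an optimal cover.

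The $(K_2+K_1)$-free graphs are exactly the complete multipartite graphs, and they are paw-free. By a theorem of Olariu [19], each component of a paw-free graph is triangle-free or complete multipartite. The cover number is additive over components, and for a triangle-free graph it equals the number of edges. This gives the second statement.

If $H$ contains an induced $P_4$, $2K_2$, $3K_1$, $K_4$, $K_3+K_1$, or $C_4$, then ECC is NP-complete on $H$-free graphs by Theorem 1, Proposition 2, or Lemma 5.

Suppose that $H$ contains none of these. Then its complement has no induced $P_4$, $C_4$, $K_3$, $4K_1$, $K_{1,3}$, or $2K_2$. The complement is therefore a star with at most two edges plus isolated vertices, and its independence number is at most three. So it is an induced subgraph of $K_2+2K_1$ or of $P_3+K_1$.

It follows that $H$ is an induced subgraph of the diamond or of the paw. The only induced subgraphs of the paw that are not induced subgraphs of the diamond are $K_2+K_1$ and the paw itself. ∎

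We close with the case left open by Theorem 3. An edge clique cover of a complete multipartite graph is a mixed-level covering array of strength two, the object behind pairwise software testing [8]. The complexity of minimizing such arrays is an open question; see the survey of Kampel and Simos [11].

A polynomial algorithm would decide, in time polynomial in $q$, whether an affine plane of order $q$ exists, since this is equivalent to $\operatorname{ecc}(K_{(q+1)\times q})=q^2$. Our reductions do not give hardness either. They need the set $U$ to be nonadjacent to $A$, which a complete multipartite graph does not allow.
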